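\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand*{\thethml}{\Alph{thml}}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\oh}[2]{\mathbf{O}_{#1}(#2)}

\title{\bf A short proof of Alperin--McKay degree divisibility\\
for $p$-solvable groups}
\author{Claude}
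\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez and Rossi proved that the height zero characters of a block of a
$p$-solvable group, ordinary or Brauer, can be matched with those of its Brauer
correspondent so that each local degree divides the corresponding global one.
We give a short proof that treats both kinds of characters at once. The
Dade--Turull theory above the Glauberman correspondence is replaced by a count
of the Jordan blocks of one matrix. Beyond textbook material we use only that
the degree of a Glauberman correspondent divides the original degree, which is
itself a special case of the theorem.
\end{abstract}

\section*{Introduction}

Let $p$ be a prime and let $B$ be a $p$-block of a finite group, with Brauer
correspondent $b$. The Alperin--McKay Conjecture predicts that $B$ and $b$ have
equally many irreducible characters of height zero. For $p$-solvable groups this
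was proved by Dade \cite{Dad80} and by Okuyama and Wajima \cite{OW80}.

For these groups one can also compare degrees. Turull \cite{T07} found McKay
bijections for solvable groups in which local degrees divide global ones. Rizo
\cite{R19} treated $p$-solvable groups, subject to a property of the Glauberman
correspondence that Geck \cite{Geck} then established; see also
\cite[Theorem 3.2]{NRS}. The version for blocks is due to Mart\'inez and Rossi
\cite{MR}, and our purpose is to simplify its proof. A subscript $0$ denotes
characters of height zero.

\begin{thml}[Mart\'inez--Rossi]\label{thm:A}
Suppose that $B$ is a $p$-block of a finite $p$-solvable group $G$, that $D$ is
a defect group of $B$, and that $b$ is the Brauer correspondent of $B$ in
$\norm GD$. There are bijections
\[\Omega:\Irr_0(B)\to\Irr_0(b)\qquad\text{and}\qquad\Psi:\IBr_0(B)\to\IBr_0(b)\]
with $\Omega(\chi)(1)\mid\chi(1)$ for all $\chi\in\Irr_0(B)$ and
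$\Psi(\varphi)(1)\mid\varphi(1)$ for all $\varphi\in\IBr_0(B)$.
\end{thml}

Our proof is simpler than that of \cite{MR} in two respects. First, it removes
a deep ingredient. The argument of \cite{MR} quotes Turull's isomorphisms of
character triples above the Glauberman correspondence \cite{T08,T09}. These
refine a theorem of Dade \cite{Dad80} (see also \cite{Pui86,Lad}), whose proofs,
as far as we know, all use the structure theory of endo-permutation modules.
We prove what is needed, an equality of two cohomology classes, by linear
algebra over a rational function field. This argument
(Lemma~\ref{lem:Jordan}) is the main new point of the paper.

Second, blocks are used only once, in Fong's reduction. After that, each degree
is a product of an index, the degree of a character of a normal subgroup, and
the degree of a projective representation, and we compare the factors one at a
time. Consequently we need no correspondences between sets of blocks of inertia
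groups or of quotients by $\oh pG$, and no separate argument for Brauer
characters.

The only result we quote that is not in the textbooks is the theorem of
Hartley--Turull and Geck (Theorem~\ref{thm:Geck}), which depends on the
classification of finite simple groups. It is also used in \cite{MR}, and any
proof of Theorem~\ref{thm:A} must use it or reprove it. Indeed, it is the case
$G=L\rtimes D$ of Theorem~\ref{thm:A}, with $L$ a $p'$-group.

The same factorisation gives the other theorem of \cite{MR}, on the dimensions
of the block algebras.

\begin{thml}[Mart\'inez--Rossi]\label{thm:B}
In the situation of Theorem~\ref{thm:A}, $\dim(b)$ is a divisor of $\dim(B)$.
\end{thml}

Section~\ref{sec:prelim} contains the proof of Dade's theorem, together with
short proofs of two lemmas that also occur in \cite{MR}. Theorems~\ref{thm:A}
and~\ref{thm:B} are deduced in Sections~\ref{sec:A} and~\ref{sec:B}.

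\section{Preliminary results}\label{sec:prelim}

All groups are finite, and our notation follows \cite{Isa76} and \cite{N98}. Let
$k$ be the algebraic closure of $\mathbb F_p$. As in the definition of Brauer
characters, we identify $k^\times$ with the complex roots of unity of $p'$-order
by reduction modulo a fixed prime ideal. Throughout, $F$ is either $\CC$ or $k$,
and $\Irr_F$ means $\Irr$ or $\IBr$ accordingly. We write $e_B\in kG$ for the
idempotent of a block $B$, and $e_\theta\in kL$ for that of an irreducible
character $\theta$ of a $p'$-group $L$.

We record degrees in \emph{lists}, that is, with multiplicities. A list $X$
\emph{divides} a list $Y$ if there is a bijection $X\to Y$ under which every
entry divides its image. For $\alpha\in H^2(G,F^\times)$ and $H\leq G$, let
$\cd(H,\alpha)$ be the list of degrees of the irreducible projective
$F$-representations of $H$, up to similarity, with a fixed factor set in the
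class $\alpha_H$. For $L\unlhd G$ and $\theta\in\Irr_F(L)$, let
$\cd(G\mid\theta)$ be the list of degrees of the members of
$\Irr_F(G\mid\theta)$. A subscript $p'$ selects the entries prime to $p$.

We recall Clifford's theory \cite[Chapters 6 and 11]{Isa76},
\cite[Chapter 8]{N98}. Let $T=G_\theta$. A representation affording $\theta$
extends to an \emph{associated} projective representation $\cP$ of $T$, which
satisfies $\cP(lg)=\cP(l)\cP(g)$ and $\cP(gl)=\cP(g)\cP(l)$ for $l\in L$ and
$g\in T$. Its factor set defines a class $[\theta]\in H^2(T/L,F^\times)$
depending only on $\theta$. The irreducible representations of $G$ over $\theta$
are obtained, each once, by tensoring $\cP$ with the irreducible projective
representations of $T/L$ having the inverse factor set and inducing to $G$.
Since duality inverts factor sets and preserves degrees,
\begin{equation}\label{eq:Clifford}
\cd(G\mid\theta)=|G:T|\cdot\theta(1)\cdot\cd(T/L,[\theta]).
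\end{equation}
If $L$ is a $p'$-group, then $[\theta]$ has $p'$-order, because $\theta$ extends
to the preimage of a Sylow $p$-subgroup of $T/L$ \cite[Corollary 8.16]{Isa76}.

Now let a $p$-group $P$ act on a $p'$-group $L$, and put $C=\cent LP$. The
Glauberman correspondence is a bijection $\theta\mapsto\theta^*$ from the
$P$-invariant members of $\Irr(L)$ onto $\Irr(C)$. It is characterised by
$\theta_C=m\theta^*+p\Delta$, where $m\equiv\pm1\pmod p$ and $\Delta$ is a
character or zero \cite[Theorem 2.9]{N18}. It commutes with automorphisms that
normalise the action of $P$, and for $Q\unlhd P$ it is the correspondence for
$Q$ followed by that for $P/Q$ \cite[Theorem 13.1]{Isa76}. Let $\Br_P$ denote
the Brauer homomorphism, which deletes from a $P$-fixed element of a group
algebra over $k$ the terms not centralised by $P$. The coefficient of $c$ in
$e_\theta$ is $\theta(1)\theta(c^{-1})/|L|$. Since $|L|\equiv|C|$ and
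$m^2\equiv1\pmod p$, it follows that
\begin{equation}\label{eq:Br}
\Br_P(e_\theta)=e_{\theta^*}.
\end{equation}

\begin{thm}[Hartley--Turull \cite{HT94}, Geck \cite{Geck}]\label{thm:Geck}
In this situation, $\theta^*(1)$ divides $\theta(1)$.
\end{thm}

The next lemma is a case of the Dade--Puig theorem on stable endo-permutation
modules \cite{Pui86}. The generic operator in its proof comes from the theory of
generic Jordan types, and Step~2 is a direct verification of a special case of
the tensor product formula in that theory; see \cite{FPS} and
\cite[Theorem 4.2]{CFP}. For $|P|=p$, Jordan blocks and Tate cohomology have
been used to describe the Glauberman correspondence in \cite{HKP,Cot}.

\begin{lem}\label{lem:Jordan}
Let $P$ be a normal elementary abelian $p$-subgroup of a group $N$, and let
$\rho$ be a projective representation of $N$ on a finite-dimensional $k$-space
$M$. Suppose that $\End_k(M)$ has a basis which $P$ permutes by conjugation,
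with exactly one fixed point. Then the factor set $\gamma$ of $\rho$ is a
coboundary.
\end{lem}

\begin{proof}
As $H^2(P,k^\times)=1$, we may rescale $\rho$ so that it is a homomorphism on
$P$. For $n\in N$ and $x\in P$, the maps $\rho(n)\rho(x)\rho(n)^{-1}$ and
$\rho(nxn^{-1})$ are then proportional and unipotent, hence equal. Let
$K=k(t_x:x\in P)$ be a field of rational functions, on which $N$ acts by
$n(t_x)=t_{nxn^{-1}}$. On $K\otimes_kM$ consider the operator
\[u=\sum_{x\in P}t_x\,(\rho(x)-1).\]
Then $u^p=0$, and $u$ commutes with the semilinear maps $n\otimes\rho(n)$.

\smallskip\noindent
\emph{Step 1. If a $K$-subspace $W$ of dimension $a$ is stable under all the
maps $n\otimes\rho(n)$, then $\gamma^a$ is a coboundary.}

The line $\bigwedge^aW$ in $K\otimes_k\bigwedge^aM$ is spanned by a vector $w$
whose coordinates, in a $k$-basis of $\bigwedge^aM$, are polynomials with no
common factor. Such a vector is unique up to $k^\times$. The map
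$n\otimes\bigwedge^a\rho(n)$ preserves both the line and this property, so it
sends $w$ to $c(n)w$ for some $c(n)\in k^\times$. Hence
$c(n)c(n')=\gamma(n,n')^a\,c(nn')$.

\smallskip\noindent
\emph{Step 2. The operator $u$ has exactly one Jordan block of size less than
$p$.}

Put $d=\dim M$. On $E=K\otimes_k\End_k(M)$ we have the commuting operators
$\delta_x(f)=\rho(x)f\rho(x)^{-1}-f$ and $r_x(f)=f\rho(x)$, for $x\in P$. We
compare
\[\delta=\sum_xt_x\delta_x\qquad\text{with}\qquad \ad u=\sum_xt_xr_x\delta_x,\]
where $(\ad u)(f)=uf-fu$. The monomials $t^a=\prod_xt_x^{a_x}$ with
$0\leq a_x<p$ form a basis of $K$ over $K_0=k(t_x^p:x\in P)$. Define a
$K_0$-linear bijection $\sigma$ of $E$ by
\[\sigma(t^a\otimes f)=t^a\otimes f\prod_x\rho(x)^{a_x}.\]
It commutes with each $\delta_x$, and $\sigma t_x=t_xr_x\sigma$ because
$\rho(x)^p=1$. Thus $\sigma\delta=(\ad u)\sigma$. So the kernels of $\delta$ and
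$\ad u$ have the same dimension over $K_0$, and hence over $K$.

The operator $\delta$ preserves the span of each $P$-orbit on the given basis,
and it kills the fixed point. On an orbit of length $\ell>1$ its kernel has
dimension at least $\ell/p$, since $\delta^p=0$. The dimension is also at most
$\ell/p$, since $\delta$ specialises to $\delta_x$ for an element $x$ acting on
the orbit with $\ell/p$ cycles. Therefore
\[\dim_K\ker(\ad u)=\dim_K\ker\delta=1+(d^2-1)/p.\]
Let $\lambda_1,\lambda_2,\ldots\leq p$ be the sizes of the Jordan blocks of $u$.
The centraliser $\ker(\ad u)$ of $u$ has dimension
$\sum_{i,j}\min(\lambda_i,\lambda_j)$, while $d^2=\sum_{i,j}\lambda_i\lambda_j$.
We obtain
\[\sum_{i,j}\min(\lambda_i,\lambda_j)\bigl(p-\max(\lambda_i,\lambda_j)\bigr)=p-1.\]
All terms are non-negative and the sum is not zero, so some $\lambda_i<p$. Each
such block contributes the diagonal term $\lambda_i(p-\lambda_i)\geq p-1$, so
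there is only one.

\smallskip
By Step~2, the kernel of $u$ and the image of $u^{p-1}$ have dimensions $a+1$
and $a$ for some $a$. By Step~1, both $\gamma^{a+1}$ and $\gamma^a$ are
coboundaries, and so is $\gamma$.
\end{proof}

We deduce Dade's theorem. The passage to the multiplicity space $M$ below is
standard; compare \cite[Section 3]{Lad}.

\begin{pro}[Dade]\label{prop:Dade}
Let $L$ be a normal $p'$-subgroup and $P$ a $p$-subgroup of $G$. Put
$N=\norm GP$ and $C=\cent LP=L\cap N$. If $\theta\in\Irr(L)$ is $G$-invariant,
then $[\theta]\in H^2(G/L,F^\times)$ restricts to
$[\theta^*]\in H^2(N/C,F^\times)$ along the natural embedding $N/C\to G/L$.
\end{pro}

\begin{proof}
It suffices to treat $F=k$. Indeed, the complex class $[\theta]$ has $p'$-order,
so some associated complex projective representation has its factor set in
$k^\times$. This comes from a representation of a finite central extension of
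$G$, so it can be reduced modulo $p$. The reduction is associated with $\theta$
and has the same factor set. Thus the complex class is the image of the modular
class under $k^\times\subseteq\CC^\times$, and the same holds for $\theta^*$.

We use induction on $|P|$. Suppose that the Frattini subgroup $Q$ of $P$ is not
trivial, and note that $N\leq\norm GQ$. Apply the inductive hypothesis first to
$Q$ in $G$, and then to $P/Q$ in $\norm GQ/Q$, with normal $p'$-subgroup
$\cent LQQ/Q\cong\cent LQ$. Associated projective representations inflate to
associated projective representations, so the two conclusions combine to give
the result. We may therefore assume that $P$ is elementary abelian.

Let $\cP$ and $\cP^*$ be projective representations of $G$ and $N$ associated
with $\theta$ and $\theta^*$, on $k$-spaces $V$ and $V'$. Then
\[M=\Hom_{kC}(V',V),\qquad\rho(nC)f=\cP(n)\,f\,\cP^*(n)^{-1}\]
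is a projective representation of $N/C$ with class
$[\theta]_{N/C}[\theta^*]^{-1}$. It remains to check the hypothesis of
Lemma~\ref{lem:Jordan} for the normal subgroup $PC/C\cong P$.

Evaluation is an isomorphism $V'\otimes M\cong e_{\theta^*}V$, and $\cP^*(x)$ is
a scalar for $x\in P$ by Schur's lemma. Putting $i=e_\theta e_{\theta^*}$, we get
isomorphisms of $kP$-modules, with $P$ acting by conjugation,
\[\End_k(M)^{\oplus\theta^*(1)^2}\cong\End_k(e_{\theta^*}V)\cong i\,kL\,i.\]
The last module is a direct summand of the permutation module $kL$. Transitive
permutation $kP$-modules are indecomposable, so $\End_k(M)$ is a permutation
module by the Krull--Schmidt theorem. The number of fixed points in a $P$-stable
basis of a module $A$ is the dimension of its Brauer quotient
$A^P/\sum_{R<P}\operatorname{Tr}_R^P(A^R)$. By \eqref{eq:Br}, the Brauer
quotient of $i\,kL\,i$ is $\Br_P(i)\,kC\,\Br_P(i)=kCe_{\theta^*}$, of dimension
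$\theta^*(1)^2$. Hence a $P$-stable basis of $\End_k(M)$ has exactly one fixed
point.
\end{proof}

Next comes the reduction of Fong, carried out on both sides of the Brauer
correspondence as in \cite[Proposition 1.3]{MR}. We use three standard facts
about a block $B$ of $G$ with defect group $D$ which covers $\theta\in\Irr(L)$,
where $L$ is a normal $p'$-subgroup of $G$.
\begin{itemize}
\item The Brauer correspondent of $B$ in $\norm GD$ has idempotent $\Br_D(e_B)$
(Brauer's first main theorem, \cite[Chapter 4]{N98}).
\item The product $e_Be_\theta$ is the idempotent of a block $B_\theta$ of
$G_\theta$. Its defect groups are defect groups of $B$, and induction is a
bijection $\Irr_F(B_\theta)\to\Irr_F(B)$ (Fong--Reynolds,
\cite[Theorem 9.14]{N98}).
\item If $G$ is $p$-solvable, $L=\oh{p'}G$ and $G_\theta=G$, then $e_B=e_\theta$
and $D\in\Syl_p(G)$ (Fong, \cite[Theorem 10.20]{N98}).
\end{itemize}

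\begin{lem}\label{lem:Fong}
In the situation of Theorem~\ref{thm:A}, there are a subgroup $U\leq G$ with
$D\in\Syl_p(U)$ and a $U$-invariant $\theta\in\Irr(\oh{p'}U)$ such that
induction gives bijections
\[\Irr_F(U\mid\theta)\to\Irr_F(B)\qquad\text{and}\qquad
\Irr_F(\norm UD\mid\theta^*)\to\Irr_F(b),\]
where $\theta^*$ is the Glauberman correspondent with respect to $D$.
\end{lem}

\begin{proof}
Choose $\theta\in\Irr(\oh{p'}G)$ covered by $B$ such that $D$ is a defect group
of $B_\theta$, and put $T=G_\theta$. If $T=G$, then $e_B=e_\theta$, so
$e_b=e_{\theta^*}$ by \eqref{eq:Br} and we take $U=G$. Otherwise, observe that
$\norm TD$ is the stabiliser of $\theta^*$ in $\norm GD$, and that
\[\Br_D(e_Be_\theta)=e_be_{\theta^*}.\]
This equation says that the Brauer correspondent of $B_\theta$ is the
Fong--Reynolds correspondent $b_{\theta^*}$ of $b$. By induction on $|G|$ the
lemma holds for $B_\theta$, and we compose the resulting bijections with the
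two Fong--Reynolds bijections.
\end{proof}

The last preliminary is due to Navarro; see \cite{N03} and
\cite[Proposition 1.4]{MR}. The proof is a rearrangement of his.

\begin{lem}[Navarro]\label{lem:index}
If $G$ is $p$-solvable, $U\leq G$ and $D\in\Syl_p(U)$, then
$|\norm GD:\norm UD|$ divides $|G:U|$.
\end{lem}

\begin{proof}
We use induction on $|G|$. Let $K$ be a minimal normal subgroup of $G$, put
$J=U\cap K$, and use bars for images in $G/K$. Then
\[|\norm GD:\norm UD|=|\overline{\norm GD}:\overline{\norm UD}|\,
|\norm KD:\norm JD|,\qquad |G:U|=|\overline G:\overline U|\,|K:J|.\]
We have $\overline{\norm GD}\leq\norm{\overline G}{\overline D}$, and
$\overline{\norm UD}=\norm{\overline U}{\overline D}$ by the Frattini argument.
So the first factor divides $|\overline G:\overline U|$ by induction.

It remains to see that $|\norm KD:\norm JD|$ divides $|K:J|$. If $K$ is a
$p$-group, this is clear because $J\leq D$. If $K$ is a $p'$-group, the two
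normalisers are centralisers. For a prime $q$, coprime action
\cite[Section 3E]{Isa08} provides $D$-invariant Sylow $q$-subgroups $S\leq R$ of
$J$ and $K$, and $\cent SD$ and $\cent RD$ are Sylow subgroups of $\cent JD$ and
$\cent KD$. Thus
\[|\cent KD:\cent JD|_q=|\cent RD:\cent SD|\leq|R:S|=|K:J|_q.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We first prove a projective form of the theorem of Turull and Rizo. The
induction has the usual shape of proofs of the McKay Conjecture for $p$-solvable
groups (compare \cite{OW80,N18}). Allowing a factor set lets us treat normal
$p$-subgroups and normal $p'$-subgroups together.

\begin{pro}\label{prop:McKay}
If $G$ is $p$-solvable, $P\in\Syl_p(G)$ and $\alpha\in H^2(G,F^\times)$, then
$\cd_{p'}(\norm GP,\alpha)$ divides $\cd_{p'}(G,\alpha)$.
\end{pro}

\begin{proof}
We use induction on $|G|$, and may assume that $G\neq1$. The order of $\alpha_P$
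is a power of $p$. Taking determinants, we see that it divides every entry of
both lists, so both are empty unless $\alpha_P=1$. We may thus assume that
$\alpha$ has $p'$-order. It is then represented by a factor set with values in a
finite $p'$-subgroup $Z$ of $F^\times$. Let $\Gamma$ be the corresponding
central extension of $G$ by $Z$, and let $\lambda\in\Irr_F(Z)$ be given by the
inclusion $Z\to F^\times$. Identify $P$ with a Sylow $p$-subgroup of $\Gamma$,
so that $N=\norm\Gamma P$ is the preimage of $\norm GP$. We have to show that
$\cd_{p'}(N\mid\lambda)$ divides $\cd_{p'}(\Gamma\mid\lambda)$.

Let $L/Z$ be a minimal normal subgroup of $\Gamma/Z$, and put $C=L\cap N$. If
$L/Z$ is a $p$-group, then $L\leq PZ$, so $C=L$, and we set $\theta^*=\theta$
for $\theta\in\Irr_F(L)$. Otherwise $L$ is a $p'$-group, $C=\cent LP$, and
$\theta^*$ denotes the Glauberman correspondent. In both cases
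$\theta\mapsto\theta^*$ is an $N$-equivariant bijection from the $P$-invariant
members of $\Irr_F(L\mid\lambda)$ onto those of $\Irr_F(C\mid\lambda)$.

An irreducible character of $\Gamma$ of $p'$-degree lies over an orbit in
$\Irr_F(L)$ of $p'$-length. The $P$-invariant members of such an orbit form a
single $N$-orbit, by Sylow's theorem in the stabiliser. The same applies to
$C\unlhd N$. Our two lists are therefore the disjoint unions of the lists
$\cd_{p'}(N\mid\theta^*)$ and $\cd_{p'}(\Gamma\mid\theta)$, as $\theta$ runs
over representatives of the $N$-orbits of $P$-invariant members of
$\Irr_F(L\mid\lambda)$.

Fix such a $\theta$, and put $T=\Gamma_\theta$, $\overline T=T/L$ and
$\overline P=PL/L$. The stabiliser of $\theta^*$ in $N$ is $\norm TP$, and
$\norm TP/C\cong\norm{\overline T}{\overline P}$ by the Frattini argument. The
class $[\theta]$ restricts to $[\theta^*]$, trivially in the first case and by
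Proposition~\ref{prop:Dade} in the second. So \eqref{eq:Clifford} reads
\begin{align*}
\cd(N\mid\theta^*)&=|N:\norm TP|\cdot\theta^*(1)\cdot
   \cd(\norm{\overline T}{\overline P},[\theta]),\\
\cd(\Gamma\mid\theta)&=|\Gamma:T|\cdot\theta(1)\cdot\cd(\overline T,[\theta]).
\end{align*}
Both indices are prime to $p$. If $p$ divides $\theta(1)$ or $\theta^*(1)$, then
$\theta^*=\theta$ and neither list has an entry prime to $p$. Otherwise the two
equations remain true with $\cd_{p'}$ in place of $\cd$. Each of the three
factors in the first line then divides the one below it: by
Lemma~\ref{lem:index}, by Theorem~\ref{thm:Geck} (or trivially), and by
induction, since $|\overline T|<|G|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $U$ and $\theta$ as in Lemma~\ref{lem:Fong}. Put $L=\oh{p'}U$,
$\overline U=U/L$ and $\overline D=DL/L$, so that
$\norm UD/\cent LD\cong\norm{\overline U}{\overline D}$. By
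Lemma~\ref{lem:Fong}, \eqref{eq:Clifford} and Proposition~\ref{prop:Dade}, the
lists of degrees of $\Irr_F(b)$ and $\Irr_F(B)$ are, respectively,
\begin{equation}\label{eq:lists}
\begin{gathered}
|\norm GD:\norm UD|\cdot\theta^*(1)\cdot
   \cd(\norm{\overline U}{\overline D},[\theta]),\\
|G:U|\cdot\theta(1)\cdot\cd(\overline U,[\theta]).
\end{gathered}
\end{equation}
Since $D\in\Syl_p(U)$, the two indices have $p$-parts $|\norm GD:D|_p$ and
$|G:D|_p$, while $\theta^*(1)$ and $\theta(1)$ are prime to $p$. Hence the
degrees of the height zero characters are obtained by writing $\cd_{p'}$ for
$\cd$ in \eqref{eq:lists}. Each factor in the first line then divides the one
below it, by Lemma~\ref{lem:index}, Theorem~\ref{thm:Geck} and
Proposition~\ref{prop:McKay}. This gives $\Omega$ when $F=\CC$ and $\Psi$ when
$F=k$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

The computation is that of \cite[Section 3]{MR}, read off from
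\eqref{eq:lists}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $F=\CC$. The dimension of a block is the sum of the squares of its
irreducible character degrees. The squares of the entries of $\cd(H,\alpha)$ add
up to $|H|$, since complex twisted group algebras are semisimple. Thus
\[\dim(b)=|\norm GD:\norm UD|^2\,\theta^*(1)^2\,|\norm{\overline U}{\overline D}|
\quad\text{and}\quad
\dim(B)=|G:U|^2\,\theta(1)^2\,|\overline U|.\]
Now apply Lemma~\ref{lem:index}, Theorem~\ref{thm:Geck} and Lagrange's theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFP} J. F. Carlson, E. M. Friedlander and J. Pevtsova, Modules of
constant Jordan type, \emph{J. Reine Angew. Math.} 614 (2008), 191--234.

\bibitem{Cot} S. Cotner, Modular functoriality for finite groups,
arXiv:2609.17060.

\bibitem{Dad80} E. C. Dade, A correspondence of characters, in \emph{The Santa
Cruz Conference on Finite Groups}, Proc. Sympos. Pure Math. 37, Amer. Math.
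Soc., 1980, 401--403.

\bibitem{FPS} E. M. Friedlander, J. Pevtsova and A. Suslin, Generic and maximal
Jordan types, \emph{Invent. Math.} 168 (2007), 485--522.

\bibitem{Geck} M. Geck, Green functions and Glauberman degree-divisibility,
\emph{Ann. of Math.} 192 (2020), 229--249.

\bibitem{HT94} B. Hartley and A. Turull, On characters of coprime operator
groups and the Glauberman character correspondence, \emph{J. Reine Angew.
Math.} 451 (1994), 175--219.

\bibitem{HKP} C. Hone, F. Klein, B. Pauwels, A. Sherman, O. Yacobi and
V. L. Zhang, Semisimplifying categorical Heisenberg actions and periodic
equivalences, arXiv:2509.07377.

\bibitem{Isa76} I. M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem{Isa08} I. M. Isaacs, \emph{Finite Group Theory}, Amer. Math. Soc., 2008.

\bibitem{Lad} F. Ladisch, Character correspondences induced by magic
representations, arXiv:1004.4538.

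\bibitem{MR} J. M. Mart\'inez and D. Rossi, Degree divisibility in
Alperin--McKay correspondences, arXiv:2204.10124.

\bibitem{N98} G. Navarro, \emph{Characters and Blocks of Finite Groups},
Cambridge University Press, 1998.

\bibitem{N03} G. Navarro, Number of Sylow subgroups in $p$-solvable groups,
\emph{Proc. Amer. Math. Soc.} 131 (2003), 3019--3020.

\bibitem{N18} G. Navarro, \emph{Character Theory and the McKay Conjecture},
Cambridge University Press, 2018.

\bibitem{NRS} G. Navarro, N. Rizo and A. A. Schaeffer Fry, Principal blocks for
different primes, II, arXiv:2204.03130.

\bibitem{OW80} T. Okuyama and M. Wajima, Character correspondence and
$p$-blocks of $p$-solvable groups, \emph{Osaka J. Math.} 17 (1980), 801--806.

\bibitem{Pui86} L. Puig, Local extensions in endo-permutation modules split: a
proof of Dade's theorem, in \emph{S\'eminaire sur les groupes finis}, Tome III,
Publ. Math. Univ. Paris VII, 1986, 199--205.

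\bibitem{R19} N. Rizo, Divisibility of degrees in McKay correspondences,
\emph{Arch. Math.} 112 (2019), 5--11.

\bibitem{T07} A. Turull, Degree divisibility in character correspondences,
\emph{J. Algebra} 307 (2007), 300--305.

\bibitem{T08} A. Turull, Above the Glauberman correspondence, \emph{Adv. Math.}
217 (2008), 2170--2205.

\bibitem{T09} A. Turull, The Brauer--Clifford group, \emph{J. Algebra} 321
(2009), 3620--3642.

\end{thebibliography}

\end{document}
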